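# Bi-universal Structures and Indecomposable Ultrafilters

Claude

*Autonomous unpublished manuscript*

**ABSTRACT.** A structure of cardinality $\lambda$ is bi-universal in a class if every member of the class of that cardinality embeds into it so that all its automorphisms extend. Assuming GCH, we determine the cardinals in which there is a bi-universal graph, group or Boolean algebra. For singular $\lambda$ there is one exactly when all large regular cardinals below $\lambda$ carry uniform $\mathrm{cf}(\lambda)$-indecomposable ultrafilters. The same condition governs every countable theory with the independence property. In ZFC, there is no bi-universal graph of cardinality $\beth_\omega$, and bi-universal graphs characterize the existence of an $\omega_1$-strongly compact cardinal.

## §0 Introduction

Rado's graph contains every countable graph, and Henson [He] showed that the copy can be placed so that all its automorphisms extend. Kojman and Shelah [KS], building on Truss [T], called such an embedding a *bi-embedding*. They constructed a bi-universal family of subsets of any infinite set $A$. Their family has $2^{|A|}$ members. It is natural to ask in which cardinals $\lambda$ one structure *of cardinality $\lambda$* can serve in this way for all the others.

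For ordinary universality, GCH settles such questions: every countable complete theory with infinite models then has a universal model in every uncountable cardinal. For bi-universality the answer is different.

**0.1 Theorem:** *Assume GCH. The following are equivalent for an uncountable cardinal $\lambda$.*

1. *There is a bi-universal graph of cardinality $\lambda$.*
2. *There is a bi-universal group of cardinality $\lambda$.*
3. *There is a bi-universal Boolean algebra of cardinality $\lambda$.*
4. *Every countable complete theory has a jointly bi-universal collection of at most $\lambda$ models of cardinality $\lambda$.*
5. *Some countable complete theory with the independence property has such a collection.*
6. *Either $\lambda$ is regular, or every sufficiently large regular $\mu<\lambda$ carries a uniform $\mathrm{cf}(\lambda)$-indecomposable ultrafilter.*

The two halves of this theorem are proved in ZFC, in Sections 2 and 4, and are combined in Section 5. They also give the following.

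- There is no bi-universal graph of cardinality $\chi$ when $\beth_\omega\le\chi<\beth_{\omega+1}$.
- In $L$, bi-universal graphs exist precisely in the regular cardinals.
- An $\omega_1$-strongly compact cardinal exists if and only if there are bi-universal graphs in all sufficiently large strong limit cardinals of cofinality $\omega$.

Earlier work on extending automorphisms deals mostly with countable structures (see [KM] and [KuS]). Doucha [Dou] showed that automorphism groups of uncountable homogeneous structures can fail to be universal as topological groups. Our negative results assume nothing about continuity, and the extensions need not respect composition.

The main new step is the non-existence theorem of Section 4, which extracts ultrafilters from a single binary relation. The link between sequential continuity and large cardinals used there goes back to Mazur [Ma], and the tree of labels is in the spirit of Shelah's black boxes.

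The existence theorem is closer to known work. Grossberg and Shelah [GS] obtained universal locally finite groups above a strongly compact cardinal. Shelah [Sh2] characterized the structures with isomorphic $\omega$-iterated ultrapowers by $\theta$-complete ultrafilters, for strongly compact $\theta$, and constructed the corresponding special models. Section 2 adapts his back-and-forth argument to indecomposable ultrafilters and to all cofinalities.

Two questions are not settled here.

**0.2 Problem:** Does ZFC prove the equivalence in 0.1 for every strong limit $\lambda>\aleph_0$ of cofinality $\omega$? What are the spectra of theories without the independence property?

**NOTATION** $[X]^{<\theta}$ is the set of subsets of $X$ of size less than $\theta$, and $\triangle$ is symmetric difference. An ordinal is the set of smaller ordinals. The length of a sequence $h$ is $\lg h$. Regular cardinals are infinite.

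## §1 Getting started

**1.1 Definition:** *An embedding $f:M\to N$ is a* bi-embedding *if for each $g\in\mathrm{Aut}(M)$ there is $g'\in\mathrm{Aut}(N)$ with $g'f=fg$. A collection of members of cardinality $\lambda$ of a class $\mathcal K$ is* jointly bi-universal in $\lambda$ *if every member of $\mathcal K$ of cardinality $\lambda$ bi-embeds into one of them. If the collection has one member, that member is* bi-universal.

For models of a complete theory, embeddings are elementary. For graphs they are embeddings as induced subgraphs. The regular case is folklore.

**1.2 Fact:** *Let $\lambda=\lambda^{<\lambda}>\aleph_0$. Every structure $M$ of size $\lambda$ in a countable language has a saturated elementary extension of size $\lambda$ to which all its automorphisms extend.*

*Proof:* Form a continuous chain $\langle M_\alpha:\alpha<\lambda\rangle$ with $M_0=M$, where $M_{\alpha+1}$ is an ultrapower of $M_\alpha$ by a regular ultrafilter on $|\alpha|+\aleph_0$. Automorphisms extend at each step, and the size remains $\lambda$. Every type over fewer than $\lambda$ parameters is realized at some later step, so the union is saturated. ∎

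For the rest of this section $\kappa$ is a regular cardinal.

**1.3 Definition:** *An ultrafilter $D$ is* $\kappa$-indecomposable *if every function from its underlying set to $\kappa$ is bounded on a set in $D$. Equivalently, no decreasing $\kappa$-sequence of members of $D$ has empty intersection. A regular cardinal $\mu$ is* $\kappa$-good *if it carries a uniform $\kappa$-indecomposable ultrafilter, and* $\kappa$-bad *otherwise.*

We omit $\kappa$ when it is clear. Images, sums and products of $\kappa$-indecomposable ultrafilters are $\kappa$-indecomposable.

**1.4 Examples:**

1. $\kappa$ is bad, and the regular cardinals below $\kappa$ are good.
2. An ultrafilter is $\omega$-indecomposable exactly when it is countably complete. So if $\mu$ is $\omega$-good, some cardinal $\le\mu$ is measurable.
3. If $\theta>\kappa$ is strongly compact, every regular $\mu\ge\theta$ is good.
4. If there is no inner model with a measurable cardinal, every regular $\mu\ge\kappa$ is bad (Donder [Don]).

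The next two lemmas are forms of theorems of Kunen and Prikry [KP] and of Ketonen [Ke].

**1.5 Lemma:** *Suppose that $\nu$ is infinite, $\nu^+$ is good and $\mathrm{cf}(\nu)$ is bad. Then there are a cardinal $\nu'<\nu$, a $\kappa$-indecomposable ultrafilter $D$ on $\nu^+$, and sets $s_\delta\subseteq\nu^+$ of size at most $\nu'$, such that each $\alpha<\nu^+$ lies in $s_\delta$ for $D$-almost all $\delta$. Consequently all regular cardinals in $(\nu',\nu]$ are good.*

*Proof:* Let $D$ witness that $\nu^+$ is good. Fix increasing ordinals $\nu_j$ $(j<\mathrm{cf}(\nu))$ cofinal in $\nu$, and surjections $g_\delta:\nu\to\delta$ for $0<\delta<\nu^+$. As $\mathrm{cf}(\nu)$ is bad, every function into it is bounded modulo $D$. So for each $\alpha$ there is $j$ such that $\alpha\in g_\delta[\nu_j]$ for almost all $\delta$. One $j$ serves for $\nu^+$ many $\alpha$. Keeping only these $\alpha$ and renumbering them gives the sets $s_\delta$.

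For regular $\mu\in(\nu',\nu]$, the map $\delta\mapsto\sup(s_\delta\cap\mu)$ sends $D$ to a uniform ultrafilter on $\mu$. ∎

An ultrafilter on $[X]^{<\theta}$ is *fine* if it contains $\{s:x\in s\}$ for each $x\in X$.

**1.6 Lemma:** *Let $\lambda$ be a limit cardinal and $\aleph_0\le\theta<\lambda$. Suppose all regular cardinals in $[\theta,\lambda)$ are good. Then for every $\nu<\lambda$ there is a fine $\kappa$-indecomposable ultrafilter on $[\nu]^{<\theta}$.*

*Proof:* Use induction on the cardinal $\nu$. For $\nu<\theta$ a principal ultrafilter will do.

For $\nu\ge\theta$ there are a $\kappa$-indecomposable $D$ and sets $s_\delta\in[\nu]^{<\nu}$ such that each $\alpha<\nu$ lies in $D$-almost all of them. If $\mathrm{cf}(\nu)$ is good, use a cofinal sequence of initial segments; otherwise use 1.5. Now take the $D$-sum of the ultrafilters on the sets $[s_\delta]^{<\theta}$ given by induction. ∎

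Bad cardinals will be used only through the following lemma. A sequence of sets $\langle U_\xi:\xi<\kappa\rangle$ *vanishes* if each point belongs to only boundedly many of them. A function $q:\mathcal P(W)\to\{0,1\}$ is *steady* if $q(U_\xi)=q(U'_\xi)$ for all large $\xi$ whenever $\langle U_\xi\triangle U'_\xi:\xi<\kappa\rangle$ vanishes.

**1.7 Lemma:** *If $\mu$ is bad and $q:\mathcal P(\mu)\to\{0,1\}$ is steady, then for some $v<\mu$ the value $q(U)$ depends only on $U\cap v$.*

*Proof:* Let $\mathcal I$ consist of the sets $Y\subseteq\mu$ such that $q(U)=q(U')$ whenever $U\triangle U'\subseteq Y$. It is closed under subsets and finite unions. Suppose it contains no interval $[v,\mu)$ with $v<\mu$. Then some uniform ultrafilter on $\mu$ is disjoint from $\mathcal I$. This ultrafilter contains a decreasing sequence $\langle Y_\xi:\xi<\kappa\rangle$ with empty intersection. Witnesses to $Y_\xi\notin\mathcal I$ contradict steadiness. ∎

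## §2 Iterated ultrapowers and bi-universality

In Sections 2–4, $\lambda$ is a singular strong limit cardinal and $\kappa=\mathrm{cf}(\lambda)$. Thus $\lambda^{<\kappa}=\lambda$ and $\lambda^\kappa=2^\lambda$.

**2.1 Theorem:** *Suppose that $\theta<\lambda$ is a strong limit cardinal, that $\mathrm{cf}(\theta)$ is good, and that all regular cardinals in $[\theta,\lambda)$ are good. Fix a countable language. One can assign to each structure $M$ of size $\lambda$ an elementary extension $M^*$ of size $\lambda$ so that:*

1. *every automorphism of $M$ extends to $M^*$;*
2. *the structures $M^*$ fall into at most $2^\theta$ isomorphism types.*

**2.2 Corollary:** *Under these assumptions, statements (1)–(5) of 0.1 hold.*

*Proof:* Since $2^\theta<\lambda$, we have (4) and (5). For (1), (2) and (3), choose one $M^*$ of each isomorphism type and form their disjoint union, direct sum or free product, respectively. ∎

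*Proof of 2.1:* As $\kappa$ is bad, $\kappa<\theta$. Let $\varepsilon=\mathrm{cf}(\theta)$, and fix increasing cardinals $\nu_i$ $(i<\kappa)$ with limit $\lambda$. We define an elementary chain $\langle V_i:i\le\kappa\rangle$, starting with $V_0=(H((2^\lambda)^+),\in)$. For $X\in V_0$ write $X^{(i)}=\{x\in V_i:V_i\models x\in X\}$.

- Given $V_i$, put $\lambda_i=\theta+|\nu_i^{(i)}|$. Let $U_i$ be the product of a uniform $\kappa$-indecomposable ultrafilter on $\varepsilon$ and a fine $\kappa$-indecomposable ultrafilter on $[\lambda_i]^{<\theta}$. Let $V_{i+1}$ be the ultrapower of $V_i$ by $U_i$.
- For limit $i<\kappa$, let $V_i$ be an ultraproduct of $\langle V_j:j<i\rangle$ by an ultrafilter containing all final segments of $i$. Each $V_j$ embeds into it by eventually constant sequences.
- $V_\kappa$ is the union of the chain.

By induction on $i<\kappa$, $|X|<\lambda$ implies $|X^{(i)}|<\lambda$. In particular $\lambda_i<\lambda$, so $U_i$ exists by 1.6.

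For $M$ with universe $\lambda$, let $M^*=M^{(\kappa)}$, with the structure computed in $V_\kappa$. This is an elementary extension of $M$. Every automorphism of $M$ belongs to $V_0$ and therefore extends to $M^*$.

Another induction gives $\lambda^{(i)}=\bigcup_{k<\kappa}\nu_k^{(i)}$ for $i<\kappa$. At successor steps this uses indecomposability, and at limit steps it uses $|i|<\kappa$. Hence the universe of $M^*$ is the increasing union $\bigcup_{i<\kappa}\nu_i^{(i)}$, which has size $\lambda$. It remains to prove (2).

Let $n\in V_1$ be the class of the function $(j,s)\mapsto|s|+\aleph_0$. In $V_1$ it is an infinite cardinal below $\theta$. A set $X\subseteq V_i$ is *covered in $V_i$* if there is $y\in V_i$ with $V_i\models|y|\le n$ and $V_i\models x\in y$ for all $x\in X$.

**2.3 Claim:** *For $i<\kappa$, every subset of $V_{i+1}$ of size at most $\lambda_i$ is covered in $V_{i+1}$. For $0<i<\kappa$, every subset of $V_i$ of size at most $\theta$ is covered in $V_i$.*

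*Proof:* Use simultaneous induction. Suppose $g_\alpha$ $(\alpha<\lambda_i)$ represent elements of $V_{i+1}$. If $i=0$, let $y(j,s)=\{g_\alpha(j,s):\alpha\in s\}$. If $i>0$, let $y(j,s)$ cover this set in $V_i$. By fineness the class of $y$ is a cover. The second assertion follows from the first at successors. At limits, cover separately in each nonzero coordinate. ∎

For an infinite cardinal $\nu<\theta$, an ordinal $\alpha<\varepsilon$ and a sequence $\bar a$ from $M$ of length less than $\nu^+$, define by recursion

$$\mathrm{tp}^\nu_\alpha(\bar a)=\Big(\text{the atomic type of }\bar a,\ \big\langle\{\mathrm{tp}^\nu_\beta(\bar a\bar b):\bar b\in M^\nu\}:\beta<\alpha\big\rangle\Big).$$

As $\theta$ is a strong limit of cofinality $\varepsilon$, induction on $\alpha$ shows that $\mathrm{tp}^\nu_\alpha$ has fewer than $\theta$ possible values. Call $M$ and $M'$ *similar* if their empty sequences have the same $\mathrm{tp}^\nu_\alpha$ for all $\nu$ and $\alpha$. There are at most $2^\theta$ similarity classes. We show that $M^*\cong M'^*$ for similar $M,M'$.

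Define $I^\nu_\alpha$ by recursion on $\alpha$. It consists of the partial isomorphisms $p$ from $M$ to $M'$ of size at most $\nu$ with this property: for all $\beta<\alpha$ and $X\subseteq\lambda$ of size at most $\nu$, some member of $I^\nu_\beta$ extends $p$ and contains $X$ in both its domain and its range. One step forth and one step back show, inductively, that sequences with equal $\mathrm{tp}^\nu_{2\cdot\alpha}$ define a member of $I^\nu_\alpha$. So $V_0$ satisfies

$$\emptyset\in I^\nu_\alpha\quad\text{for all infinite cardinals }\nu<\theta\text{ and all }\alpha<\varepsilon.$$

Let $c_{i+1}\in V_{i+1}$ be the class of $(j,s)\mapsto j$. For limit $i<\kappa$, let $c_i$ be the class of $\langle c_j:0<j<i\rangle$. In $V_i$, the element $c_i$ is an ordinal below $\varepsilon$ that exceeds every true ordinal below $\varepsilon$. By Łoś's theorem, $c_{i+1}<c_i$.

For $0<i<\kappa$ we choose increasing $p_i\in V_i$ with $V_i\models p_i\in I^n_{c_i}$. Start with $p_1=\emptyset$. Given $p_i$, cover $\nu_i^{(i)}$ in $V_{i+1}$ by 2.3. Since $c_{i+1}<c_i$, we can extend $p_i$ to a suitable $p_{i+1}$ whose domain and range contain $\nu_i^{(i)}$. At limit $i$ take the class of $\langle p_j:0<j<i\rangle$. The union of the maps $p_i$ is an isomorphism from $M^*$ onto $M'^*$. ∎

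## §3 Graphs with many automorphisms

This section constructs graphs in which every set of vertices with a small orbit satisfies a continuity condition. The graphs carry a linear order, so that they can later serve as index structures for indiscernibles. Automorphisms of an ordered graph preserve the order.

**3.1 Definition:** *Let $R$ be a binary relation on a set $N$. A* symmetric copy *of an ordered graph $\Gamma$ in $(N,R)$ is a map $f:\Gamma\to N$ such that:*

1. *$f(x)\,R\,f(y)$ if and only if $x$ and $y$ are adjacent;*
2. *for each $g\in\mathrm{Aut}(\Gamma)$ there is $g'\in\mathrm{Aut}(N,R)$ with $g'f=fg$.*

*The* traces *of $z\in N$ are $\{y:z\,R\,f(y)\}$ and $\{x:f(x)\,R\,z\}$. A set of vertices is* tame *if it has fewer than $2^\lambda$ images under $\mathrm{Aut}(\Gamma)$.*

The image under $g$ of a trace of $z$ is a trace of $g'(z)$. So if $|N|<2^\lambda$, all traces are tame.

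Let $E,F$ be torsion-free abelian groups of size $\lambda$ with a bilinear map $\langle\cdot,\cdot\rangle:E\times F\to\mathbb Z$. A sequence $\langle\varphi_\xi:\xi<\kappa\rangle$ in $F$ is *null* if for each $e\in E$ we have $\langle e,\varphi_\xi\rangle=0$ for all large $\xi$. Null sequences in $E$ are defined symmetrically. A *period* of a subset of an abelian group, or of a function on it, is an element whose translation preserves it. The periods form a subgroup.

Fix a cardinal $\tau$ with $\kappa<\tau<\lambda$. Fix also an ordered field $K$ of size $\lambda$ with a well-ordered subset $K_0$ of size $\lambda$. Order $\Lambda=\tau\times K$ lexicographically. Let $\Sigma$ be the group of functions $\Lambda\to\mathbb Z$ whose support is well-ordered and of size less than $\kappa$. Then $|\Sigma|=\lambda$. Order $\Sigma$ by the sign of the first nonzero value, and fix group orderings of $E$ and $F$.

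**3.2 Definition:** *$\Gamma(E,F)$ is the bipartite graph with left side $\Lambda\times E\times\Sigma$ and right side $\Lambda\times F\times\Sigma$, in which $(\beta,e,s)$ is adjacent to $(\alpha,\varphi,r)$ when*

$$\langle e,\varphi\rangle+s(\alpha)+r(\beta)\ne0.$$

*Each side is ordered lexicographically, and the left side precedes the right.*

This ordered graph has size $\lambda$. It has the following automorphisms, together with their mirror images in which the two sides exchange roles.

**(I)** For an order automorphism $g$ of $\Lambda$, send $(\alpha,\varphi,r)$ to $(g\alpha,\varphi,r)$ and $(\beta,e,s)$ to $(\beta,e,s\circ g^{-1})$.

**(II)** Let $\langle\varphi_\xi:\xi<\kappa\rangle$ be null, and let $\alpha_\xi\in\tau\times K_0$ be distinct. Put $\varphi^{\alpha_\xi}=\varphi_\xi$, and $\varphi^\alpha=0$ for other $\alpha$. The function $s_e(\alpha)=\langle e,\varphi^\alpha\rangle$ belongs to $\Sigma$. Send $(\alpha,\varphi,r)$ to $(\alpha,\varphi+\varphi^\alpha,r)$ and $(\beta,e,s)$ to $(\beta,e,s-s_e)$.

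For a set $Q$ of vertices and $\alpha\in\Lambda$, let $Q_\alpha=\{\varphi\in F:(\alpha,\varphi,0)\in Q\}$. Call $\gamma<\tau$ *flat* for $Q$ if $Q_{(\gamma,k)}$ does not depend on $k\in K$.

**3.3 Lemma:** *Let $Q$ be tame.*

1. *Fewer than $\kappa$ ordinals $\gamma<\tau$ fail to be flat.*
2. *If the ordinals $\gamma_\xi$ $(\xi<\kappa)$ are flat, with repetitions allowed, and $\langle\varphi_\xi:\xi<\kappa\rangle$ is null, then $\varphi_\xi$ is a period of $Q_{(\gamma_\xi,0)}$ for all large $\xi$.*

*The same holds on the left side, with $E$ in place of $F$.*

*Proof:* (1) Let $G$ be the group of increasing affine maps of $K$. A nontrivial normal subgroup of $G$ contains a nonzero translation, as one sees by taking a commutator. By conjugation and inversion it contains all translations.

If $G$ acts on a set of size less than $\lambda$, the kernel is nontrivial, because $\lambda$ is a strong limit. So the translations act trivially. It follows that every nonconstant function on $K$ has $\lambda$ images under $G$.

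Suppose $\kappa$ many $\gamma$ are not flat. Applying independently chosen elements of $G$ to the sets $\{\gamma\}\times K$, as in (I), gives $\lambda^\kappa=2^\lambda$ images of $Q$, a contradiction.

(2) Otherwise we may pass to a subsequence and assume that no $\varphi_\xi$ is a period of $Q_{(\gamma_\xi,0)}$. Split $K_0$ into $\kappa$ pieces of size $\lambda$, and choose $k_\xi$ from the $\xi$-th piece. Apply (II) with $\alpha_\xi=(\gamma_\xi,k_\xi)$. The image $Q'$ of $Q$ satisfies $Q'_\alpha\ne Q_\alpha$ exactly when $\alpha$ is one of the $\alpha_\xi$. So the $\lambda^\kappa$ choices give distinct images, again a contradiction. ∎

## §4 Non-existence of bi-universal structures

**4.1 Theorem:** *Suppose the bad regular cardinals are unbounded in $\lambda$. If every ordered graph of size $\lambda$ has a symmetric copy in $(N,R)$, then $|N|\ge2^\lambda$.*

We first draw the consequence for bi-universality.

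**4.2 Corollary:** *Suppose the bad regular cardinals are unbounded in $\lambda$, and $\lambda\le\chi<2^\lambda$. Let $\mathcal K$ be the class of graphs, of groups, of Boolean algebras, or of models of a complete theory of size at most $\chi$ with the independence property. Then every jointly bi-universal collection for $\mathcal K$ in $\chi$ has at least $2^\lambda$ members.*

*Proof:* In each case $\mathcal K$ is elementary, and there is a formula $\psi(\bar x,\bar y)$ that has the independence property in some member and whose truth value is preserved by embeddings. In the first three cases take adjacency, $xy=yx$ and $x\le y$.

Let $\Gamma$ be an ordered graph of size $\lambda$. Add $\chi$ isolated vertices at the top to get $\Gamma'$. Every automorphism of $\Gamma$ extends to $\Gamma'$.

Add Skolem functions to the theory. By the independence property, every finite ordered graph can be represented by distinct tuples $\bar a_v\bar b_v$ so that $\psi(\bar a_u,\bar b_v)$ holds exactly when $u,v$ are adjacent. Finite ordered graphs form a Ramsey class ([NR], [AH]). So by compactness $\Gamma'$ has such a representation in which the type of finitely many tuples, in the Skolem language, depends only on the quantifier-free type of their indices (see [Sc]). The Skolem hull of these tuples is a member $M_\Gamma$ of $\mathcal K$ of size $\chi$, and automorphisms of $\Gamma$ induce automorphisms of $M_\Gamma$.

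Given a jointly bi-universal collection, let $N$ be the disjoint union of the sets of tuples $\bar a\bar b$ of its members. Let $\bar a\bar b\,R\,\bar a'\bar b'$ mean that the two tuples come from the same member and $\psi(\bar a,\bar b')$ holds there. A bi-embedding of $M_\Gamma$ gives a symmetric copy of $\Gamma$ in $(N,R)$. Now apply 4.1. ∎

Here is the plan for 4.1. We construct $2^\lambda$ graphs, each coding a sequence of stationary sets. If $|N|<2^\lambda$, the copy of one of them must overlap others, and we examine the relation $R$ between overlapping copies. The left vertices of one copy define continuous functions on the right side of the other. Continuity in the opposite direction forces these functions to cohere at some node of a tree (Lemma 4.5). But at a bad cardinal, coherence would make two disjoint stationary sets meet (Lemma 4.6).

Assume toward a contradiction that $|N|<2^\lambda$. By adding isolated points we may assume $|N|\ge\lambda$. We use Shelah's revised GCH theorem [Sh1, 1.2(4)]:

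> If $\lambda$ is a singular strong limit and $|X|\ge\lambda$, there are $\sigma<\lambda$ and a family of $|X|$ sets in $[X]^{<\lambda}$ such that every set in $[X]^{<\lambda}$ is a union of at most $\sigma$ of them.

For $|X|=\lambda$ this is trivial. Apply it to $X=N\times N$, and call the family $\mathcal C$. Increase $\sigma$ so that it is regular and above $\kappa$, and put $\tau=\sigma^{+3}$.

Choose increasing bad regular cardinals $\mu_i>\kappa$ $(i<\kappa)$ with limit $\lambda$. Split $\{\delta<\mu_i:\mathrm{cf}(\delta)=\kappa\}$ into stationary sets $S_{i,j}$ $(j<\mu_i)$. For each of the $2^\lambda$ functions $A\in\prod_i\mu_i$, let $S^A_i=S_{i,A(i)}$.

An *$i$-list* is a function $x:\sigma^{++}\to\mathcal P(\mu_i)$. Let $X_i$ be the set of $i$-lists, and let $X$ be the disjoint union of the $X_i$. An *$i$-test* is either a subset of $X_i$ or the whole of $X$. The *$A$-type* of an $i$-list $x$ records:

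- the index $i$;
- for which $j$ we have $x(j)=\mu_i$, for which $j$ the set $x(j)$ is an ordinal below $\mu_i$, and for which $j$ we have $x(j)\in S^A_i$;
- for which sequences $\langle(j_\xi,j'_\xi):\xi<\kappa\rangle$ the sequence $\langle x(j_\xi)\triangle x(j'_\xi):\xi<\kappa\rangle$ vanishes.

There are fewer than $\lambda$ possible types in all. For a type $p$, let $X^A_p$ be the possibly empty set of lists of $A$-type $p$.

A *label* is a tuple $c=(b,a,p,\pi)$, where $b<\sigma^+$, $a<\sigma$, $p$ is a type and $\pi:\sigma^{++}\to\sigma^{++}$. Its *index* is the index of $p$. Let $H$ be the tree of sequences of labels of length less than $\tau$. Then $|H|<\lambda$. A *thread* is a set $J\subseteq H$ together with labels $c_h$ $(h\in J)$ such that all the sequences $h^\frown c_h$ are initial segments of one $\tau$-sequence.

**4.3 Definition:** *$\Omega^A$ is the disjoint union, over all $h\in H$, $b<\sigma^+$, $a<\sigma$ and types $p$, of the* lower fibers *$\{(h,b,x):x\in X\}$ and the* upper fibers *$\{(h,a,p,x):x\in X^A_p\}$.*

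*For $h\in H$, a label $c=(b,a,p,\pi)$ of index $i$ and an $i$-test $Z$, let $\varphi^A(h,c,Z)$ be the characteristic function of*

$$\{(h,b,x):x\in Z\}\ \cup\ \{(h,a,p,x):x\in X^A_p,\ x\circ\pi\in Z\}.$$

*$E^A$ is the free abelian group on $\Omega^A$. $F^A$ is the group of functions $\Omega^A\to\mathbb Z$ generated by:*

*(a) the characteristic functions of tests in a single lower fiber, and of arbitrary subsets of a single upper fiber;*

*(b) the sums $\sum_{h\in J}\varphi^A(h,c_h,Z_h)$ over threads whose labels all have the same index.*

*The pairing is evaluation, and $\Gamma^A=\Gamma(E^A,F^A)$.*

The terms of a sum in (b) have disjoint supports. For each index there are fewer than $\lambda$ generators, so $|E^A|=|F^A|=\lambda$.

**4.4 Fact:** *Let $J$ be a thread of size $\kappa$ with labels $c_h=(b_h,a_h,p_h,\pi_h)$, and let $x_h\in X^A_{p_h}$. Then the elements*

$$e_h=(h,a_h,p_h,x_h)-(h,b_h,x_h\circ\pi_h)\qquad(h\in J),$$

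*listed without repetition in order type $\kappa$, form a null sequence in $E^A$.*

*Proof:* A generator of kind (a) is nonzero on at most one $e_h$. Consider a generator of kind (b), built on a second thread. We always have $\langle e_h,\varphi^A(h,c_h,Z)\rangle=0$. So this generator can be nonzero on $e_h$ only if $h$ belongs to both threads and has different labels in them. This happens for at most one $h$. ∎

Fix a symmetric copy $f_A$ of each $\Gamma^A$. Write $l_A(\gamma,e)$ for the image of the left vertex $((\gamma,0),e,0)$, and $r_A(\gamma,\varphi)$ for the image of the right vertex $((\gamma,0),\varphi,0)$. Let $1_{h,b}$ be the characteristic function of the lower fiber $(h,b)$. Define

$$d_A(\gamma,h,b)=\big(r_A(\gamma,0),\ r_A(\gamma,1_{h,b})\big)\qquad(\gamma<\sigma^{++},\ h\in H,\ b<\sigma^+).$$

The domain of $d_A$ does not depend on $A$ and has size less than $\lambda$. So $d_A$ is a union of $\sigma$ partial functions, each with range inside a member of $\mathcal C$. There are at most $|N|$ such partial functions altogether. Hence at most $|N|$ parameters $A$ have a piece that is contained in no $d_B$ with $B\ne A$.

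Since $|N|<2^\lambda$, we can fix $A$ and parameters $B_m\ne A$ $(m<\sigma)$ such that

$$(*)\qquad\text{at each point of its domain, }d_A\text{ agrees with some }d_{B_m}.$$

For $m<\sigma$, $\gamma<\sigma^{++}$ and a point $u\in\Omega^{B_m}$ with first coordinate $h$, define $\rho^{m,\gamma}_u:F^A\to\{0,1\}$ by

$$\rho^{m,\gamma}_u(\varphi)=1\iff l_{B_m}(\lg h,u)\ R\ r_A(\gamma,\varphi).$$

Call a function on $F^A$ *continuous* if every null sequence eventually consists of its periods. By 3.3, for fixed $m$ and $u$ the function $\rho^{m,\gamma}_u$ is continuous for all but fewer than $\kappa$ values of $\gamma$.

A fiber of $\Omega^A$ is *relevant* to a function if some generator of kind (a) in that fiber is not a period. Generators from distinct fibers form a null sequence, so fewer than $\kappa$ fibers are relevant to a continuous function.

A *conflict at $h\in H$* consists of $m<\sigma$, $\gamma<\sigma^{++}$, a label $c=(b,a,p,\pi)$ of some index $i$, a list $x\in X^{B_m}_p$ and an $i$-test $Z$, with the following property. For $u=(h,a,p,x)$ and $v=(h,b,x\circ\pi)$, the functions $\rho^{m,\gamma}_u$ and $\rho^{m,\gamma}_v$ are continuous and take different values at $\varphi^A(h,c,Z)$.

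The next two lemmas contradict each other, and so prove 4.1.

**4.5 Lemma:** *At some $h\in H$ there is no conflict.*

*Proof:* Otherwise, define a $\tau$-sequence $\eta$ by letting $\eta(\zeta)$ be the label of a chosen conflict at $\eta{\restriction}\zeta$. Since $\tau=\sigma^{+3}$, there is a set $H_0$ of $\tau$ initial segments of $\eta$ whose conflicts have the same $m$, $\gamma$ and $i$. We drop the superscripts $m,\gamma$.

For $h\in H_0$, let $u_h$, $v_h$ and $\varphi_h=\varphi^A(h,c_h,Z_h)$ come from the conflict at $h$. For every $J\subseteq H_0$ the sum $\varphi_J=\sum_{h\in J}\varphi_h$ belongs to $F^A$.

Let $\rho$ be continuous. We claim that there is $s\in[H_0]^{<\kappa}$ such that $\varphi_J$ is a period of $\rho$ whenever $J\subseteq H_0\setminus s$ and $|J|\le\kappa$. Take a maximal disjoint family of sets $J\in[H_0]^{<\kappa}$ for which $\varphi_J$ is not a period. By continuity it has fewer than $\kappa$ members. Its union $s$ works for sets of size less than $\kappa$. If $|J|=\kappa$, write $J$ as an increasing union of smaller sets $J_\xi$ $(\xi<\kappa)$. The sequence $\varphi_{J\setminus J_\xi}$ is null, so for large $\xi$ both terms of $\varphi_J=\varphi_{J_\xi}+\varphi_{J\setminus J_\xi}$ are periods.

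Let $s(h)$ be such a set for both $\rho_{u_h}$ and $\rho_{v_h}$. As $|s(h)|<\kappa<\tau$, Hajnal's free set theorem [Ha] gives $J\subseteq H_0$ of size $\kappa$ with $h'\notin s(h)$ for distinct $h,h'\in J$. For $h\in J$ we get

$$\rho_{u_h}(\varphi_J)=\rho_{u_h}(\varphi_h)\ne\rho_{v_h}(\varphi_h)=\rho_{v_h}(\varphi_J).$$

Consider the tame set $Q=\{x\in\Gamma^{B_m}:f_{B_m}(x)\,R\,r_A(\gamma,\varphi_J)\}$. The displayed inequality says that exactly one of $u_h,v_h$ lies in the left section $Q_{(\lg h,0)}\subseteq E^{B_m}$. So $u_h-v_h$ is not a period of that section, for any $h\in J$.

The ordinals $\lg h$ are distinct, so by 3.3(1) all but fewer than $\kappa$ of them are flat for $Q$ on the left. The elements $u_h-v_h$ form a null sequence, by 4.4 applied to $B_m$. This contradicts 3.3(2). ∎

**4.6 Lemma:** *At every $h\in H$ there is a conflict.*

*Proof:* Suppose there is none at $h$. Let $P_m$ be the set of pairs $(\gamma,b)$ with $d_A(\gamma,h,b)=d_{B_m}(\gamma,h,b)$. By $(*)$ we can fix $m$ such that, for $\sigma^{++}$ many $\gamma$, there are $\sigma^+$ many $b$ with $(\gamma,b)\in P_m$. Put $B=B_m$, choose $i$ with $A(i)\ne B(i)$, and let $\mu=\mu_i$.

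Let $x$ be an $i$-list of $B$-type $p$. Say that $(\gamma,b)$ *suits* $x$ if:

- $\rho^{m,\gamma}_{(h,b,x)}$ is continuous;
- for every $a<\sigma$, the function $\rho^{m,\gamma}_{(h,a,p,x)}$ is continuous and the lower fiber $(h,b)$ is not relevant to it.

Every $i$-list is suited by some pair in $P_m$. Indeed, continuity for all $a$ and all $b$ excludes at most $\sigma^+$ values of $\gamma$. For any remaining $\gamma$, relevance excludes at most $\sigma$ values of $b$.

Preorder the $i$-lists by inclusion of ranges. Any $\sigma^{++}$ of them have an upper bound, and $|P_m|=\sigma^{++}$. Therefore a single pair $(\gamma,b)\in P_m$ suits cofinally many lists. Fix it, and drop the superscripts $m,\gamma$.

For a test $Z$, let $1_Z$ be its characteristic function in the lower fiber $(h,b)$. Since $(\gamma,b)\in P_m$, adjacency in $\Gamma^B$ gives, for every list $x$,

$$(**)\qquad\rho_{(h,b,x)}(0)=0,\qquad\rho_{(h,b,x)}(1_X)=1.$$

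For each $Y\subseteq\mu$ choose a suited list $x_Y$ and $j_Y$ with $x_Y(j_Y)=Y$. For $\beta<\mu$ define

$$t(Y,\beta)=\rho_{(h,b,x_Y)}\big(1_{\{y\in X_i\,:\,\beta\in y(j_Y)\}}\big).$$

**4.7 Claim:** *Let $\mathcal Y\subseteq\mathcal P(\mu)$ be nonempty and of size at most $\kappa$. There are a set $W$, a steady $q:\mathcal P(W)\to\{0,1\}$ with $q(\emptyset)=0$ and $q(W)=1$, and sets $Y^w\subseteq\mu$ $(Y\in\mathcal Y,\ w\in W)$, such that for members of $\mathcal Y$:*

1. *$t(Y,\beta)=q(\{w:\beta\in Y^w\})$ for all $\beta<\mu$.*
2. *If $Y=\mu$, then $Y^w=\mu$. If $Y$ is an ordinal below $\mu$, so is $Y^w$. If $Y\in S^B_i$, then $Y^w\in S^A_i$.*
3. *If $\langle Y_\xi\triangle Y'_\xi:\xi<\kappa\rangle$ vanishes, so does $\langle Y_\xi^w\triangle(Y'_\xi)^w:\xi<\kappa\rangle$.*

*Proof:* Take a suited list $x$ above all $x_Y$ $(Y\in\mathcal Y)$, and write $x_Y=x\circ\pi_Y$. Let $p$ be the $B$-type of $x$. As $\sigma>\kappa$, there is $a<\sigma$ such that the upper fiber $(h,a,p)$ is relevant to none of the functions $\rho_{(h,b,x_Y)}$ $(Y\in\mathcal Y)$.

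Put $W=X^A_p$. For $U\subseteq W$, let $q(U)$ be the value of $\rho_{(h,a,p,x)}$ at the characteristic function of $U$ in this upper fiber. Continuity makes $q$ steady. Put $Y^w=w(\pi_Y(j_Y))$. Since $x(\pi_Y(j_Y))=Y$ and the $A$-type of $w$ equals the $B$-type of $x$, (2) and (3) hold.

Let $Z$ be an $i$-test and $c=(b,a,p,\pi_Y)$. As there is no conflict at $h$, the functions $\rho_{(h,b,x_Y)}$ and $\rho_{(h,a,p,x)}$ agree at $\varphi^A(h,c,Z)$. The upper part of $\varphi^A(h,c,Z)$ is a period of the first function, and its lower part is a period of the second. Hence

$$\rho_{(h,b,x_Y)}(1_Z)=q(\{w:w\circ\pi_Y\in Z\}).$$

This gives (1). Taking $Z=\emptyset$ and $Z=X$ and using $(**)$ gives $q(\emptyset)=0$ and $q(W)=1$. ∎

We apply the claim in three ways.

First fix $\beta<\mu$. By (1) and (3), applied to the terms of any given pair of sequences, the function $t(\cdot,\beta)$ is steady on $\mathcal P(\mu)$. By (1) and (2), $t(\mu,\beta)=1$. So by 1.7,

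$$t(v,\beta)=1\quad\text{for all large }v<\mu.$$

Next fix $v<\mu$ and take $\mathcal Y=\{v\}$. The function $U\mapsto q(\{w:v^w\in U\})$ is steady on $\mathcal P(\mu)$. Its value at $\emptyset$ is $0$, and its value at the interval $(\beta,\mu)$ is $t(v,\beta)$. So by 1.7,

$$t(v,\beta)=0\quad\text{for all large }\beta<\mu.$$

Finally, since $S^B_i$ is stationary, there is $\delta\in S^B_i$ such that $t(\delta,v)=1$ and $t(v,\delta)=0$ for all $v<\delta$. Let $\langle v_\xi:\xi<\kappa\rangle$ increase to $\delta$, and take $\mathcal Y=\{\delta\}\cup\{v_\xi:\xi<\kappa\}$. Put

$$U_\xi=\{w:v_\xi\in\delta^w\},\qquad U'_\xi=\{w:\delta\in v_\xi^w\}.$$

By (1), $q(U_\xi)=1$ and $q(U'_\xi)=0$ for all $\xi$.

Fix $w\in W$. For large $\xi$, we have $w\in U_\xi$ if and only if $\delta\le\delta^w$. By (3) the sequence $\langle v_\xi^w\triangle\delta^w:\xi<\kappa\rangle$ vanishes, so for large $\xi$ we have $w\in U'_\xi$ if and only if $\delta<\delta^w$. But $\delta^w\in S^A_i$, which is disjoint from $S^B_i$, so $\delta^w\ne\delta$. Thus $\langle U_\xi\triangle U'_\xi:\xi<\kappa\rangle$ vanishes, contradicting the steadiness of $q$.

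This proves 4.6, and with it Theorem 4.1. ∎

## §5 The bi-universality spectrum

**5.1 Theorem:** *Let $\lambda$ be a singular strong limit cardinal. Then (1)–(6) of 0.1 are equivalent in each of the following cases: GCH holds; $\mathrm{cf}(\lambda)>\omega$; $\lambda=\beth_\lambda$.*

*Proof:* Let $\kappa=\mathrm{cf}(\lambda)$. If (6) fails, then (1)–(5) fail by 4.2.

Assume (6). Let $\theta_0$ be the least infinite cardinal such that all regular cardinals in $[\theta_0,\lambda)$ are good. Then $\kappa<\theta_0<\lambda$. By 2.2 it suffices to find a strong limit $\theta\in[\theta_0,\lambda)$ of good cofinality.

If $\kappa>\omega$, take $\theta=\beth_\omega(\theta_0)$. If $\lambda=\beth_\lambda$, take $\theta=\beth_{\theta_0^+}$.

Under GCH take $\theta=\theta_0$. If $\theta_0=\nu^+$, then $\nu$ is regular and bad by minimality, contrary to 1.5. So $\theta_0$ is a limit cardinal, hence a strong limit. By minimality the bad regular cardinals are unbounded in $\theta_0$. Since $\theta_0^+$ is good, 1.5 shows that $\mathrm{cf}(\theta_0)$ is good. ∎

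*Proof of Theorem 0.1:* For singular $\lambda$ use 5.1. For regular $\lambda$, GCH gives $\lambda=\lambda^{<\lambda}$. By 1.2 and the uniqueness of saturated models, (4) and (5) hold. There are at most $2^{\aleph_0}\le\lambda$ complete theories in a given countable language, so (1)–(3) follow as in 2.2. ∎

A cardinal $\theta$ is *$\omega_1$-strongly compact* if every $\theta$-complete filter extends to a countably complete ultrafilter [BM]. By Usuba [U], this holds if and only if every regular $\mu\ge\theta$ is $\omega$-good.

**5.2 Corollary:** *The following are theorems of ZFC.*

1. *If $\beth_\omega\le\chi<\beth_{\omega+1}$, there is no bi-universal graph, group or Boolean algebra of cardinality $\chi$, and no countable complete theory with the independence property has a bi-universal model of cardinality $\chi$.*
2. *If $V=L$, there is a bi-universal graph of infinite cardinality $\lambda$ if and only if $\lambda$ is regular.*
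3. *If $\theta$ is strongly compact, there is a bi-universal graph in every strong limit $\lambda$ with $\mathrm{cf}(\lambda)<\theta<\lambda$.*
4. *There is an $\omega_1$-strongly compact cardinal if and only if there is a bi-universal graph in every sufficiently large strong limit cardinal of cofinality $\omega$.*

*Proof:* (1) follows from 4.2 and 1.4(2). (2) follows from 0.1 and 1.4(4), with Henson's theorem for $\lambda=\aleph_0$. (3) follows from 2.2 and 1.4(3).

For (4), suppose $\theta_0$ is $\omega_1$-strongly compact, and let $\theta=\beth_{\theta_0^+}$. Then 2.2 applies to every strong limit $\lambda>\theta$ of cofinality $\omega$. If no cardinal is $\omega_1$-strongly compact, the $\omega$-bad regular cardinals form a proper class. They are then unbounded in arbitrarily large strong limit cardinals of cofinality $\omega$, and 4.2 applies to each of these. ∎
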